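\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lk}{\operatorname{link}}

\begin{document}

\title[Complexity of vertex decomposability]
{Shellable graphs and the complexity of vertex decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a graph is vertex decomposable is
PSPACE-complete, even if its independence complex is known to be pure and
shellable. In each fixed dimension $d\ge 2$, we show that vertex
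decomposability of pure flag complexes is NP-complete even when a shelling is
supplied. We also show that nonevasiveness is NP-complete in each fixed
dimension $d\ge 3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-intro}

Let $G$ be a finite simple graph. Its \emph{independence complex} $\Ind(G)$ is
the simplicial complex whose faces are the independent sets of $G$. Write
$N[v]$ for the set consisting of a vertex $v$ and its neighbors. The graph $G$
is \emph{vertex decomposable} if it has no edges, or if it has a vertex $v$
such that
\begin{enumerate}
\item every maximal independent set of $G-v$ is maximal in $G$, and
\item both $G-v$ and $G-N[v]$ are vertex decomposable.
\end{enumerate}
One calls $G$ \emph{well-covered} if $\Ind(G)$ is pure, and \emph{shellable} or
\emph{Cohen--Macaulay} if $\Ind(G)$ is so. For well-covered graphs,
$$
\text{vertex decomposable}\ \Longrightarrow\ \text{shellable}
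\ \Longrightarrow\ \text{Cohen--Macaulay}.
$$

Provan and Billera~\cite{PB} introduced vertex decomposability for pure
complexes in order to bound diameters of polyhedra, and Bj\"orner and
Wachs~\cite{BW} extended it to nonpure complexes. In commutative algebra it is
a standard tool for showing that an edge ideal is sequentially Cohen--Macaulay.
For instance, Woodroofe~\cite{Woodroofe} showed that a graph is vertex
decomposable if all its chordless cycles have length $3$ or $5$, and
Van Tuyl~\cite{VT09} showed that every sequentially Cohen--Macaulay bipartite
graph is vertex decomposable.

We are concerned with the problem of recognizing vertex decomposable graphs in
general. Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW} proved
that vertex decomposability is NP-hard for complexes given by their facets, and
their proof also shows that the problem for graphs is NP-hard. Levit and
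Tankus~\cite{LT} showed that testing condition (1) for a single vertex is
coNP-complete (see Section~\ref{sec-known}). These results leave the complexity
of the problem undetermined, and they do not say whether it becomes easier once
the graph is known to be shellable. Our main result settles both points.

\begin{theorem}
\label{thm-main}
Deciding whether a graph is vertex decomposable is PSPACE-complete. The problem
remains PSPACE-hard when the input is restricted to well-covered shellable
graphs.
\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither vertex decomposability nor
its failure has certificates that can be checked in time polynomial in the size
of the graph. This holds even among Cohen--Macaulay graphs. The independence
complexes in our proof are in fact $1$-decomposable, which is the step directly
after vertex decomposability in the hierarchy of Provan and Billera.

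The next example shows why the definition does not give a greedy procedure.

\begin{example}
Let $G$ be the graph on $\{1,\dots,5\}$ for which $\Ind(G)$ is the path with
facets $12,23,34,45$. Then $G$ is vertex decomposable, as one sees by deleting
$1,2,3$ in turn. The vertex $3$ also satisfies condition (1) in $G$. But
$\Ind(G-3)$ consists of two disjoint edges, so $G-3$ is not vertex
decomposable.
\end{example}

One can therefore regard the definition as a game, in which one player chooses
$v$ and the other chooses between $G-v$ and $G-N[v]$. We will force the moves
of this game to occur in a prescribed order, so that they simulate the
quantifiers of a Boolean formula. The same construction gives two results in
fixed dimension, where a complex is given by its list of facets.

\begin{theorem}
\label{thm-fixed}
For each $d\ge 2$, deciding whether a pure $d$-dimensional flag complex is
vertex decomposable is NP-complete, even if a shelling of the complex is part
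of the input.
\end{theorem}

\begin{theorem}
\label{thm-nonevasive}
For each $d\ge 3$, deciding whether a $d$-dimensional simplicial complex is
nonevasive is NP-complete.
\end{theorem}

Section~\ref{sec-basic} contains the definitions, and Section~\ref{sec-known}
compares our theorems with earlier work. We prove Theorem~\ref{thm-main} in
Section~\ref{sec-proof}, Theorem~\ref{thm-fixed} in Section~\ref{sec-fixed},
and Theorem~\ref{thm-nonevasive} in Section~\ref{sec-nonevasive}.

\section{Basic notions}
\label{sec-basic}

All complexes are finite. The \emph{deletion} and the \emph{link} of a face
$\tau$ of a simplicial complex $\Delta$ are
$$
\Delta\setminus\tau=\{\sigma\in\Delta\mid \tau\not\subseteq\sigma\},
\qquad
\lk_\Delta\tau=\{\sigma\in\Delta\mid \sigma\cap\tau=\emptyset,\
\sigma\cup\tau\in\Delta\}.
$$
We write $*$ for the join. A set of vertices appearing as a factor of a join is
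regarded as a $0$-dimensional complex. A complex is \emph{flag} if its faces are
the cliques of its $1$-skeleton. The flag complexes are exactly the
independence complexes of graphs.

\begin{definition}
A nonempty face $\tau$ of $\Delta$ is a \emph{shedding face} if every facet of
$\Delta\setminus\tau$ is a facet of $\Delta$. The complex $\Delta$ is
\emph{$k$-decomposable} if it has only one facet, or if it has a shedding face
$\tau$ with $\dim\tau\le k$ such that $\Delta\setminus\tau$ and
$\lk_\Delta\tau$ are $k$-decomposable. A $0$-decomposable complex is called
\emph{vertex decomposable}.
\end{definition}

For $\Delta=\Ind(G)$ and $k=0$ this is the definition in the introduction. A
vertex $v$ is a shedding vertex exactly when no facet of its link is a facet of
its deletion. If $\Delta$ is pure, then $\tau$ is a shedding face exactly when
$\Delta\setminus\tau$ is pure of the same dimension as $\Delta$. We will use
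the following facts without further comment.

\begin{proposition}[Provan and Billera \cite{PB}]
\label{prop-PB}
The following hold for pure complexes.
\begin{enumerate}
\item Links and joins of $k$-decomposable complexes are $k$-decomposable.
\item Complexes of dimension $0$ and connected complexes of dimension $1$ are
vertex decomposable.
\item A $k$-decomposable complex is shellable. A shelling is obtained
recursively by listing the facets of $\Delta\setminus\tau$, followed by the
facets containing $\tau$ in the order of a shelling of $\lk_\Delta\tau$.
\end{enumerate}
\end{proposition}

By a \emph{quantified formula} we mean a sentence
\begin{equation}
\label{eq-qbf}
\Phi=\exists x_1\,\forall y_1\cdots\exists x_n\,\forall y_n\;\varphi,
\qquad \varphi=C_1\wedge\cdots\wedge C_m,
\end{equation}
where $n\ge1$ and each clause $C_j$ is a disjunction of literals. We call
$x_i,\bar x_i$ the \emph{$x$-literals} and $y_i,\bar y_i$ the
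\emph{$y$-literals} of \emph{level} $i$. We require that every clause contain
an $x$-literal and that no clause contain a literal together with its negation.

Deciding whether $\Phi$ is true is PSPACE-complete by the theorem of Stockmeyer
and Meyer~\cite{SM}. Our requirements do not affect this. Strict alternation is
obtained by adding unused variables, and clauses with complementary literals can
be dropped. If a remaining clause has no $x$-literal, then the sentence is false
and can be replaced by $\exists x_1\forall y_1\,(x_1)\wedge(\bar x_1)$.

For $1\le i\le n+1$, an assignment to the variables of level less than $i$ is
\emph{winning} if substituting it in $\varphi$ makes
$\exists x_i\forall y_i\cdots\exists x_n\forall y_n\,\varphi$ true. Otherwise
it is \emph{losing}.

\section{Results that were known}
\label{sec-known}

The closest earlier result is the following.

\begin{theorem}[Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}]
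\label{thm-GPPTW}
For each $d\ge 2$ and $k\ge 0$, deciding whether a pure $d$-dimensional complex
is $k$-decomposable is NP-hard.
\end{theorem}

For $d=2$ the complexes in their proof are barycentric subdivisions. These are
flag, so it is NP-hard to recognize vertex decomposable graphs. However, each of
those complexes is vertex decomposable if and only if it is shellable. The
difficulty they exhibit is thus the difficulty of finding a shelling.
Theorem~\ref{thm-fixed} contains the case $k=0$ of Theorem~\ref{thm-GPPTW} and
shows that the problem stays hard after a shelling has been found.

A vertex decomposition is a binary tree with one leaf for each facet. Hence
vertex decomposability is in NP when the facets are listed. A graph can have
exponentially many maximal independent sets, and then even one step of a
decomposition is hard to check.

\begin{theorem}[Levit and Tankus \cite{LT}; Feghali, Marin and Watrigant
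\cite{FMW}]
Given a graph $G$ and a vertex $v$, deciding whether $v$ is a shedding vertex of
$\Ind(G)$ is coNP-complete \cite{LT}, even if $G$ is well-covered \cite{FMW}.
\end{theorem}

Well-covered shellable graphs that are not vertex decomposable appear in the work
of Earl, Vander Meulen and Van Tuyl~\cite{EVV}; see \cite{VT26} for minimal
examples and \cite{Family} for an infinite family. Theorem~\ref{thm-reduction}
below produces such a graph from every false quantified formula.

Some features of our construction have precedents. The plan of using variable
gadgets, clause gadgets, and one further gadget that unlocks the rest is
familiar from the NP-hardness proofs of Malgouyres and Franc\'es~\cite{MF},
Tancer~\cite{Tancer} and Goaoc et al.~\cite{GPPTW}; see also
Santamar\'ia-Galvis and Woodroofe~\cite{SW}. The vertices $u_i$ of
Section~\ref{sec-construction} act, once certain other vertices are gone, like
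the clique-whiskers of Cook and Nagel~\cite{CN}. This relies on Woodroofe's
observation \cite[Lemma 6]{Woodroofe} that $w$ is a shedding vertex whenever
$N[v]\subseteq N[w]$ for some $v\ne w$.

\section{Proof of the main theorem}
\label{sec-proof}

We derive Theorem~\ref{thm-main} from the following more precise statement.

\begin{theorem}
\label{thm-reduction}
From a quantified formula $\Phi$ as in \eqref{eq-qbf}, one can construct in
polynomial time a graph $G_\Phi$ such that
\begin{enumerate}
\item $\Ind(G_\Phi)$ is pure of dimension $n+2$ and $1$-decomposable, and
\item $\Ind(G_\Phi)$ is vertex decomposable if and only if $\Phi$ is true.
\end{enumerate}
\end{theorem}

We first describe a class of $2$-dimensional flag complexes in which the
shedding vertices are easy to control.

\begin{definition}
A \emph{frame} is a graph $K$ on a set $X$ of at least two vertices, each of
whose edges is declared \emph{plain} or \emph{locked}, such that
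\begin{enumerate}[\quad(F1)]
\item the plain edges form a connected spanning subgraph,
\item every triangle of $K$ has exactly one locked edge, and
\item $K$ has no clique of size $4$.
\end{enumerate}
A \emph{guard} of a locked edge is a common neighbor of its endpoints. A set
$Y\subseteq X$ is \emph{safe} if every locked edge with both endpoints in $Y$
has a guard in $Y$.
\end{definition}

By (F2), removing a locked edge from a frame gives a frame in which the other
locked edges have the same guards as before.

Given a frame $K$, let $B$ be a set of new vertices consisting of a vertex $o$,
a vertex $\hat v$ for each $v\in X$, and a vertex $\hat e$ for each plain edge
$e$. Enlarge $K$ by the edges of the triangles
\begin{equation}
\label{eq-triangles}
\{o,\hat v,\hat e\},\qquad \{v,\hat v,\hat e\},\qquad \{v,w,\hat e\},
\end{equation}
where $e=vw$ runs over the plain edges and $v$ over both endpoints of $e$. Let
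$\Delta(K)$ be the complex of cliques of the enlarged graph. For $Y\subseteq X$,
let $\Delta_Y$ be its induced subcomplex on $B\cup Y$.

\begin{lemma}
\label{lem-frame}
The complex $\Delta(K)$ has dimension $2$, and the following hold.
\begin{enumerate}
\item If the induced subcomplex of $\Delta(K)$ on a set $W$ is pure of dimension
$2$, then $W\cap X$ is safe.
\item If $Y$ is safe, then $\Delta_Y$ is pure of dimension $2$, and the link in
$\Delta_Y$ of each $v\in Y$ is a connected graph.
\item If $Y$ is safe and its elements can be removed one at a time so that all
resulting sets are safe, then $\Delta_Y$ is vertex decomposable.
\item If $X$ is safe, then $\Delta(K)$ is $1$-decomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
For a plain edge $e=vw$, the neighbors of $\hat e$ induce the $5$-cycle
$o,\hat v,v,w,\hat w$. Apart from vertices of the form $\hat e$, the neighbors of
$\hat v$ are $o$ and $v$, which are not adjacent. All neighbors of $o$ lie in
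$B$. Hence the triangles of $\Delta(K)$ are those of $K$ and those in
\eqref{eq-triangles}, and by (F3) there are no larger faces. In particular, the
link of a locked edge is its set of guards. This gives (1).

For (2), note that each $v\in X$ lies on a plain edge of $K$. So every vertex of
$\Delta_Y$, and every edge of $\Delta_Y$ that is not locked, lies in a triangle
\eqref{eq-triangles} contained in $B\cup Y$. Each locked edge of $\Delta_Y$ lies
in a triangle because $Y$ is safe. Now consider the link of $v\in Y$. In it,
$\hat v$ is adjacent to $\hat e$ for every plain edge $e$ at $v$. If $e=vw$ is
plain and $w\in Y$, then $w$ is adjacent to $\hat e$. If $vw$ is locked and
$w\in Y$, then $w$ is adjacent to a guard $g\in Y$ of $vw$, and $vg$ is plain by
(F2). Thus the link is connected.

The complex $\Delta_\emptyset$ is a cone over a subdivision of the graph of plain
edges, so it is vertex decomposable by (F1). Now (3) follows from (2) by
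induction on $|Y|$.

For (4), remove the locked edges from $K$ one at a time. On the complex, each
step is the deletion of an edge whose link is a nonempty set of points. The set
$X$ stays safe, so this edge is a shedding face by (2). At the end every subset
of $X$ is safe, and (3) applies.
\end{proof}

\begin{example}
\label{ex-closed}
Let $X=\{s_j\mid j\in\mathbb Z/7\}$, with plain edges $s_{j-1}s_j$ and locked
edges $s_{j-1}s_{j+1}$. This is a frame in which $s_j$ is the only guard of
$s_{j-1}s_{j+1}$. So $X$ is safe, but no set $X-\{s_j\}$ is. By
Lemma~\ref{lem-frame}(1), no sequence of shedding vertices of $\Delta(K)$ can
remove a vertex of $X$. Hence $\Delta(K)$ is $1$-decomposable but not vertex
decomposable.
\end{example}

Omitting one locked edge in this example gives a set of vertices that is frozen
until one particular vertex is removed. A \emph{ring} of length $p\ge7$ has
vertices $s_0,\dots,s_{p-1}$, with $s_p=s_0$, and edges
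$$
s_{j-1}s_j\ \text{ plain }(1\le j\le p),\qquad
s_{j-1}s_{j+1}\ \text{ locked }(1\le j\le p-1).
$$
We call $s_0$ its \emph{key} and $\{s_1,\dots,s_{p-1}\}$ its \emph{body}. Since
$p\ge7$, its only triangles are $\{s_{j-1},s_j,s_{j+1}\}$ for $1\le j\le p-1$.
Thus a ring has three properties.
\begin{enumerate}[\quad(R1)]
\item Each vertex of the body is the only guard of a locked edge of the ring.
\item Removing $s_0,s_1,\dots,s_{p-1}$ in this order never leaves a locked edge
of the ring without its guard.
\item Removing the whole body at once destroys all locked edges of the ring.
\end{enumerate}

\subsection{Constructing the graph $G_\Phi$}
\label{sec-construction}

Fix a quantified formula $\Phi$. We define a frame $K=K_\Phi$ on a set $X$,
starting from the following pieces.
\begin{itemize}
\item There are vertices $z_1,\dots,z_{n+1}$.
\item There is a \emph{literal vertex} for each $x$-literal, and for each
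$y$-literal that occurs in $\varphi$. We denote it by the literal itself.
\item For $1\le i\le n$ there are two rings of length $7$ with key $z_i$. Their
bodies are denoted by $R(y_i)$ and $R(\bar y_i)$.
\item There is a \emph{main ring} of length $5(n+2m+1)$ with key $z_{n+1}$ and
body $S$. Its vertices $s_5,s_{10},\dots,s_{5(n+2m)}$ are given the names
$$
w_1,\dots,w_n,\ c_1,c_1',\dots,c_m,c_m'.
$$
\end{itemize}
The bodies consist of new vertices and are pairwise disjoint. We add the locked
edges in Table~\ref{table-edges}, and join each listed guard to both endpoints of
its edge by plain edges.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
type & locked edge & guards & range\\ \hline\hline
choice edge & $x_i\bar x_i$ & $z_i$ & $1\le i\le n$\\ \hline
order edge & $z_iw_i$ & $z_{i+1}$ & $1\le i\le n$\\ \hline
clause edge & $c_jc_j'$ & the literals of $C_j$ & $1\le j\le m$\\ \hline
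\end{tabular}
\vspace{2mm}
\caption{The locked edges of $K_\Phi$ outside the rings}
\label{table-edges}
\end{table}

\begin{lemma}
\label{lem-is-frame}
The graph $K_\Phi$ is a frame. A locked edge $s_{j-1}s_{j+1}$ of a ring has the
single guard $s_j$, and the other locked edges have exactly the guards in
Table~\ref{table-edges}.
\end{lemma}

\begin{proof}
Condition (F1) is clear. A ring of length $7$ meets the rest of the graph only
in its key. On the main ring, the vertices incident to edges outside that ring
are at cyclic distance at least $5$ from each other. So a triangle that contains
an edge of a ring has all its edges in that ring.

Now ignore the ring edges. The neighbors of $c_j$ are $c_j'$ and the literals of
$C_j$, and these literals are pairwise nonadjacent. The same holds with $c_j$ and
$c_j'$ exchanged. Once all $c_j,c_j'$ are removed, the $y$-literals are isolated,
an $x$-literal of level $i$ is adjacent only to its negation and to $z_i$, the
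vertex $w_i$ is adjacent only to $z_i$ and $z_{i+1}$, and the $z_i$ induce a
path. Hence the remaining triangles are those prescribed by the table. This
proves (F2) and the statement about guards. A clique of size $4$ would contain a
locked edge with two adjacent guards, and there is no such edge.
\end{proof}

For $1\le i\le n$, take a set of three new vertices
$$
U_i=\{u(y_i),\ u(\bar y_i),\ u_i\}.
$$
Each of them \emph{excludes} a subset of $X$, namely
$$
E(u(\ell))=R(\bar\ell)\cup(\{\bar\ell\}\cap X)
\quad\text{for }\ell\in\{y_i,\bar y_i\},
\qquad
E(u_i)=R(y_i)\cup R(\bar y_i).
$$
For a set $\sigma$ of such vertices, put $E(\sigma)=\bigcup_{u\in\sigma}E(u)$.
Note that
\begin{equation}
\label{eq-forced}
u(\ell)\text{ is the only element of }U_i\text{ that does not exclude a given
vertex of }R(\ell).
\end{equation}

Let $G_\Phi$ be obtained from the complement of the $1$-skeleton of $\Delta(K)$
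by adding each $U_i$ as a triangle and joining each $u\in U_i$ to all vertices of
$E(u)$. For $Y\subseteq X$ and $1\le i\le n+1$, let $\Gamma_i(Y)$ be the induced
subcomplex of $\Ind(G_\Phi)$ on
$$
B\cup Y\cup U_i\cup\cdots\cup U_n.
$$
Its faces are the sets $\tau\cup\sigma$, where $\sigma$ consists of at most one
vertex from each of $U_i,\dots,U_n$ and $\tau\in\Delta_{Y-E(\sigma)}$. In
particular,
$$
\Gamma_1(X)=\Ind(G_\Phi),\qquad \Gamma_{n+1}(Y)=\Delta_Y.
$$
An \emph{$i$-selection} is a set consisting of exactly one vertex from each of
$U_i,\dots,U_n$. Every face of $\Gamma_i(Y)$ has dimension at most $n-i+3$, with
equality exactly for the union of a triangle and an $i$-selection. We call $Y$
\emph{$i$-safe} if it is safe and $Y-E(\sigma)$ is safe for every $i$-selection
$\sigma$.

\begin{example}
Let $\Phi=\exists x_1\forall y_1\,(x_1\vee y_1)\wedge(\bar x_1\vee\bar y_1)$,
which is false. Neither $u(y_1)$ nor $u(\bar y_1)$ can be shed while the rings
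with key $z_1$ are intact, by \eqref{eq-forced}. To open these rings one must
shed $z_1$, and before that one of $x_1,\bar x_1$. Suppose that $x_1$ is deleted.
In the link of $u(\bar y_1)$ the vertex $y_1$ is absent as well, so $c_1c_1'$ has
no guard there. Hence $x_1$ was not a shedding vertex, and by symmetry neither is
$\bar x_1$. The rings thus force the choice of $x_1$ to be made before $y_1$ is
known.
\end{example}

In the next two lemmas we allow any set of locked edges to have been removed from
$K$ before $\Delta_Y$, $\Gamma_i(Y)$ and safety are defined.

\begin{lemma}
\label{lem-pure}
Let $Y\subseteq X$ and $1\le i\le n+1$.
\begin{enumerate}
\item Suppose that $Y$ is safe and that, for every $i$-selection $\sigma$, every
clause has a literal in $Y-E(\sigma)$. Then $Y$ is $i$-safe. In particular, $X$
is $1$-safe.
\item If $Y$ is $i$-safe, then $\Gamma_i(Y)$ is pure of dimension $n-i+3$.
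\end{enumerate}
\end{lemma}

\begin{proof}
The set $E(\sigma)$ consists of whole bodies and of $y$-literals. By (R3) and
Lemma~\ref{lem-is-frame}, its removal can leave only clause edges unguarded. This
proves the first assertion of (1). The second follows since every clause has an
$x$-literal, and $x$-literals are never excluded.

For (2), let $\tau\cup\sigma$ be a face such that $\sigma$ misses $U_k$ for some
$k\ge i$. If $\tau$ meets neither $R(y_k)$ nor $R(\bar y_k)$, we can add $u_k$ to
the face. If $\tau$ meets $R(\ell)$ with $\ell\in\{y_k,\bar y_k\}$, then
$\tau\subseteq B\cup R(\ell)\cup\{z_k\}$ because $\tau$ is a clique, and we can
add $u(\ell)$. So we may assume that $\sigma$ is an $i$-selection. Then $\tau$
lies in a triangle of $\Delta_{Y-E(\sigma)}$ by Lemma~\ref{lem-frame}(2).
\end{proof}

\begin{lemma}
\label{lem-link}
Let $Y$ be $i$-safe, and let $v\in Y$ be different from all $c_j$ and $c_j'$.
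Then the link of $v$ in $\Gamma_i(Y)$ is vertex decomposable.
\end{lemma}

\begin{proof}
Let $H$ be the link of $v$ in $\Delta_Y$, which is a connected graph by
Lemma~\ref{lem-frame}(2). It contains no $y$-literal, since the neighbors of
$y$-literals in $K$ are among the $c_j,c_j'$. There are two cases.

\vspace{2mm}
\emph{Case} 1. $v\notin\{z_i,\dots,z_n\}$.
\vspace{2mm}

For $k\ge i$, let $U_k'$ be the nonempty set of $u\in U_k$ with $v\notin E(u)$.
If $H$ meets $R(\ell)$ for some $\ell\in\{y_k,\bar y_k\}$, then $v\in R(\ell)$ and
so $U_k'=\{u(\ell)\}$. Hence no element of any $U_k'$ excludes a vertex of $H$.
The link of $v$ is therefore $H*U_i'*\cdots*U_n'$, which is vertex decomposable.

\vspace{2mm}
\emph{Case} 2. $v=z_k$ with $i\le k\le n$.
\vspace{2mm}

The link is the join of the sets $U_h$, for $h\ge i$ and $h\ne k$, with its
induced subcomplex $\Lambda$ on $U_k$ and the vertices of $H$. Let
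$s_0=v,s_1,\dots,s_6$ be the ring with body $R(\ell)$, where
$\ell\in\{y_k,\bar y_k\}$, and put $e=s_0s_1$ and $f=s_0s_6$. All vertices and
edges of $H$ that meet $R(\ell)$ lie on the two paths
$$
\hat v,\ \hat e,\ s_1,\ s_2\qquad\text{and}\qquad \hat v,\ \hat f,\ s_6,\ s_5 .
$$
Since $Y$ is safe, $H$ contains an initial segment of each path, with at least
two vertices. Delete the vertices of $R(\ell)$ from $\Lambda$, working inward
from the ends of these segments. When a vertex $r$ is deleted, let $q$ be its
predecessor on the path and let $q'$ be the predecessor of $q$. By
\eqref{eq-forced}, the link of $r$ has the single facet $\{q,u(\ell)\}$, and this
lies in the face $\{q',q,u(\ell)\}$. So $r$ is a shedding vertex with vertex
decomposable link. After doing this for both rings we are left with the join of
a connected graph and $U_k$. Thus $\Lambda$ is vertex decomposable.
\end{proof}

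Finally, for $1\le i\le n+1$, let $L_i$ be the set of literal vertices of level
at least $i$, and put
$$
P_i=S\cup\{z_i,\dots,z_{n+1}\}\cup\bigcup_{k=i}^n\bigl(R(y_k)\cup R(\bar y_k)\bigr).
$$
Then $X=P_1\cup L_1$. By (R1) and the order edges,
\begin{equation}
\label{eq-frozen}
\text{each vertex of }P_i-\{z_i\}\text{ is the only guard of a locked edge
inside }P_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-reduction}]
The graph $G_\Phi$ can clearly be built in polynomial time. By
Lemma~\ref{lem-pure}, the complex $\Gamma=\Gamma_1(X)$ is pure of dimension
$n+2$.

\vspace{2mm}
\emph{Step 1. The complex $\Gamma$ is $1$-decomposable.}
\vspace{2mm}

Remove the locked edges from $K$ one at a time. Removing $e$ from the frame
deletes the face $e$ from the complex, and $e$ is a shedding face by
Lemma~\ref{lem-pure}. We check that its link is vertex decomposable.

Suppose first that $e$ is not a clause edge, so that it has a single guard $g$.
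Either $g$ is one of the $z_k$, which are never excluded, or $g$ lies in a body
that contains an endpoint of $e$. So a vertex of $U_1\cup\dots\cup U_n$ that
excludes neither endpoint of $e$ does not exclude $g$. The link of $e$ is then
the join of $g$ with a nonempty subset of each $U_k$.

Now let $e=c_jc_j'$. The vertices of its link are the literals of $C_j$, no two
of which lie in a common face, and the elements of the sets $U_k$. In any face of
the link, a $y$-literal $\ell$ can be replaced by an $x$-literal of $C_j$. So the
$y$-literals can be shed in turn. The link of $\ell$ is the join of the sets
$U_k-\{u(\bar\ell)\}$. What remains is the join of the set of $x$-literals of
$C_j$ with $U_1*\cdots*U_n$.

When no locked edge is left, every subset of $X$ is $1$-safe. By
Lemmas~\ref{lem-pure} and~\ref{lem-link}, we can then shed all $y$-literals and
all vertices of the bodies $R(\ell)$, each with a vertex decomposable link. This
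leaves $\Delta_Y*U_1*\cdots*U_n$ for some $Y$, which is vertex decomposable by
Lemma~\ref{lem-frame}(3).

\vspace{2mm}
\emph{Step 2. If $\Phi$ is true, then $\Gamma$ is vertex decomposable.}
\vspace{2mm}

From now on $K$ has all its locked edges. We prove the following claim by
downward induction on $i$. The case $i=1$ is the desired statement.

\begin{quote}
Let $\alpha$ be a winning assignment to the variables of level less than $i$. Let
$T$ be a set of literal vertices of level less than $i$ that contains all those
true under $\alpha$ and contains no false $x$-literal. Then $\Gamma_i(Y)$ is
vertex decomposable for $Y=P_i\cup L_i\cup T$.
\end{quote}

All ring edges, choice edges and order edges that are locked and lie inside $Y$
have their guards in $Y$. Here we use that $Y$ contains no choice edge of level
less than $i$.

Let $i=n+1$. Every clause has a literal in $T$, so $Y$ is safe. Remove $z_{n+1}$,
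then the vertices of $S$ in their order on the ring, and then $T$. Since
$z_n\notin Y$, property (R2) shows that all resulting sets are safe. So
$\Gamma_{n+1}(Y)=\Delta_Y$ is vertex decomposable by Lemma~\ref{lem-frame}(3).

Now let $i\le n$. Choose a value of $x_i$ such that both values of $y_i$ give
winning extensions of $\alpha$. Remove from $Y$, one at a time,
\begin{itemize}
\item the false $x$-literal of level $i$,
\item the vertex $z_i$,
\item the vertices of $R(y_i)$ and then those of $R(\bar y_i)$, each in their
order on the ring.
\end{itemize}
Let $Y'$ be the final set. We claim that $Y$, $Y'$ and all intermediate sets are
$i$-safe. The vertex $z_i$ guards only $x_i\bar x_i$ and, if $i>1$, the edge
$z_{i-1}w_{i-1}$. Each of these has lost an endpoint when $z_i$ is removed.
Together with (R2), this takes care of all locked edges other than clause edges.
Given an $i$-selection $\sigma$, assign values to $y_i,\dots,y_n$ so that $\ell$
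is true whenever $u(\ell)\in\sigma$. By the choice of $x_i$, there are values of
$x_{i+1},\dots,x_n$ that complete this to an assignment satisfying $\varphi$. All
literal vertices true under it lie in $Y'-E(\sigma)$. Hence the clause edges stay
guarded, and the claim follows from Lemma~\ref{lem-pure}(1).

By Lemmas~\ref{lem-pure}(2) and~\ref{lem-link}, each vertex removed above is a
shedding vertex with vertex decomposable link. So it suffices to treat
$\Gamma_i(Y')$. Since $E(u_i)\cap Y'=\emptyset$, either of $u(y_i),u(\bar y_i)$
can be replaced by $u_i$ in any face. Thus these two vertices can be shed in
turn. Their links are
$$
\Gamma_{i+1}(Y'-\{\bar y_i\})\qquad\text{and}\qquad\Gamma_{i+1}(Y'-\{y_i\}),
$$
and what remains is the cone over $\Gamma_{i+1}(Y')$ with apex $u_i$. All three
complexes are vertex decomposable by the induction hypothesis, applied to the two
winning extensions of $\alpha$.

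\vspace{2mm}
\emph{Step 3. If $\Phi$ is false, then $\Gamma$ is not vertex decomposable.}
\vspace{2mm}

Call a complex $\Sigma$ with vertex set $W$ \emph{bad} if, for some
$1\le i\le n+1$,
\begin{enumerate}[\quad(a)]
\item $\Sigma$ is an induced subcomplex of $\Gamma_i(X)$ and is pure of dimension
$n-i+3$,
\item $P_i\subseteq W$, and
\item there is a losing assignment $\alpha$ to the variables of level less than
$i$ under which every literal vertex in $W$ of level less than $i$ is true.
\end{enumerate}
If $\Phi$ is false, then $\Gamma$ is bad with $i=1$. We show that no bad complex
is vertex decomposable.

Note first that (a) alone implies that $W\cap X$ is safe. Indeed, a locked edge
inside $W$ lies in a facet of $\Sigma$. This facet is the union of a triangle and
an $i$-selection, so it contains a guard of the edge.

Suppose that $\Sigma$ is a vertex decomposable bad complex with as few vertices
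as possible, and let $i$ and $\alpha$ be as above. If $i=n+1$, then $\alpha$
falsifies a clause $C_j$. By (b) and (c), the edge $c_jc_j'$ lies inside $W$ and
has no guard in $W$, which is impossible. So $i\le n$.

Since $|P_i|>3$, the complex $\Sigma$ is not a simplex. Hence it has a shedding
vertex $v$ such that $\Sigma\setminus v$ is vertex decomposable. This deletion
satisfies (a) and (c), so $v\in P_i$ by minimality. The set $(W-\{v\})\cap X$ is
safe, and therefore $v=z_i$ by \eqref{eq-frozen}. As $z_i$ is the only guard of
$x_i\bar x_i$, at least one of $x_i,\bar x_i$ is missing from $W$. Give $x_i$ a
value that makes a missing literal false. Since $\alpha$ is losing, there is
$\ell\in\{y_i,\bar y_i\}$ such that making $\ell$ true yields a losing extension
$\alpha'$.

A vertex of $R(\ell)$ belongs to $\Sigma\setminus v$ by (b). It lies in a facet,
and this facet meets $U_i$. By \eqref{eq-forced}, $u(\ell)$ is a vertex of
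$\Sigma\setminus v$. Its link $\Sigma'$ in $\Sigma\setminus v$ is vertex
decomposable and pure of dimension $n-i+2$. Moreover, $\Sigma'$ is the induced
subcomplex of $\Gamma_{i+1}(X)$ on
$$
W-\bigl(\{z_i\}\cup U_i\cup E(u(\ell))\bigr).
$$
This set contains $P_{i+1}$, and all its literal vertices of level at most $i$
are true under $\alpha'$. So $\Sigma'$ is bad, contrary to the minimality of
$\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The recursion defining a vertex decomposable graph has depth at most the number
of vertices. Each call stores an induced subgraph and a candidate vertex, and
condition (1) can be tested in polynomial space by running through all subsets of
vertices. So the problem is in PSPACE. Hardness, including the restricted form,
follows from Theorem~\ref{thm-reduction} and Proposition~\ref{prop-PB}(3).
\end{proof}

Klein and Rajchgot~\cite{KR} showed that a pure complex is vertex decomposable if
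and only if its Stanley--Reisner ideal is \emph{geometrically vertex
decomposable}. The Stanley--Reisner ideal of $\Ind(G)$ is the edge ideal of $G$,
so we obtain the following.

\begin{corollary}
Over any field, it is PSPACE-hard to decide whether a Cohen--Macaulay ideal,
given by squarefree quadratic monomial generators, is geometrically vertex
decomposable.
\end{corollary}

\section{Shellable complexes of fixed dimension}
\label{sec-fixed}

In this section and the next, $\varphi$ involves only $x_1,\dots,x_n$, and each
clause consists of three literals on distinct variables. Deciding whether such a
formula is satisfiable is NP-complete. Let $K=K_\Phi$ be the frame of
Section~\ref{sec-construction}. We no longer use the sets $U_i$.

\begin{lemma}
\label{lem-sat}
\begin{enumerate}
\item If $\varphi$ is satisfiable, then the elements of $X$ can be removed one at
a time so that all resulting sets are safe.
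\item If some safe set $Y$ contains all but exactly one of the vertices of the
main ring, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix a satisfying assignment. Remove the false literals, then
$z_1,\dots,z_{n+1}$, then each body in the order of its ring, and finally the
true literals. All resulting sets are safe by Lemma~\ref{lem-is-frame} and (R2).

For (2), the missing vertex is $z_{n+1}$ by (R1), so $S\subseteq Y$. The order
edges show successively that $z_n,\dots,z_1\notin Y$. The choice edges then show
that $Y$ contains no pair $x_i,\bar x_i$. The clause edges show that every clause
has a literal in $Y$. Making the literals in $Y$ true satisfies $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
We noted in Section~\ref{sec-known} that the problem is in NP. By
Lemma~\ref{lem-frame}, the flag complex $\Delta(K)$ is pure of dimension $2$ and
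$1$-decomposable. The proof of that lemma describes the decomposition explicitly,
so Proposition~\ref{prop-PB}(3) gives a shelling in polynomial time.

If $\varphi$ is satisfiable, then $\Delta(K)$ is vertex decomposable by
Lemmas~\ref{lem-sat}(1) and~\ref{lem-frame}(3). Conversely, suppose that
$\Delta(K)$ is vertex decomposable. Then it can be reduced to a triangle by
deleting vertices one at a time, through pure $2$-dimensional complexes. Stop
just after the first deletion of a vertex of the main ring. By
Lemmas~\ref{lem-frame}(1) and~\ref{lem-sat}(2), the formula $\varphi$ is
satisfiable.

For $d>2$, take the join of $\Delta(K)$ with a simplex on $d-2$ vertices. It is
flag, it inherits the shelling, and it is vertex decomposable if and only if
$\Delta(K)$ is.
\end{proof}

\section{Nonevasive complexes}
\label{sec-nonevasive}

Following Kahn, Saks and Sturtevant~\cite{KSS}, a complex is \emph{nonevasive} if
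it is a single vertex, or if it has a vertex whose link and deletion are both
nonevasive. Cones and trees are nonevasive, and nonevasive complexes are
contractible. Adamaszek~\cite{Adamaszek} studied recognition problems for
nonevasive and related complexes in dimension $2$, and Tancer~\cite{Tancer}
proved that the weaker property of collapsibility is NP-complete in dimension
$3$.

To prove Theorem~\ref{thm-nonevasive}, we let the guards of each locked edge span
a simplex. To stay in dimension $3$, we first arrange that there are at most two
of them. Lengthen the main ring by $5m$, and name its $m$ additional vertices with
index divisible by $5$ by $b_1,\dots,b_m$. For each clause
$C_j=\ell_1\vee\ell_2\vee\ell_3$, add a new vertex $g_j$ to $X$, and replace the
clause edge by two locked edges with the prescribed sets of guards
$$
A(c_jc_j')=\{\ell_1,g_j\},\qquad A(b_jg_j)=\{\ell_2,\ell_3\}.
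$$
We call $c_j$ and $b_j$ the \emph{marked endpoints} of these edges. For any other
locked edge $e$, let $A(e)$ consist of its single guard, as before. A set
$Y\subseteq X$ is now called \emph{safe} if it meets $A(e)$ for every locked edge
$e\subseteq Y$.

Lemma~\ref{lem-sat} remains true. In (1), begin by removing $g_j$ for every
clause $C_j$ whose first literal is true, and remove the other $g_j$ at the very
end. In (2), a safe set containing $S$ still contains a literal of each clause.

Let $Q$ be the complex generated by the sets $e\cup A(e)$, where $e$ runs over
the locked edges. Each of these sets contains exactly one locked edge. Let $Q_0$
be the subcomplex of faces that contain no locked edge, and define
$$
\Theta=Q\cup(o*Q_0),
$$
where $o$ is a new vertex. Then $\dim\Theta=3$, and the link of a locked edge $e$
is the simplex on $A(e)$. Write $\Theta_Y$ for the induced subcomplex on
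$Y\cup\{o\}$.

\begin{proposition}
\label{prop-theta}
The complex $\Theta$ is nonevasive if and only if $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is satisfiable. By Lemma~\ref{lem-sat}(1), it suffices to
show that the link $\Lambda$ of $v$ in $\Theta_Y$ is nonevasive whenever $Y$ and
$Y-\{v\}$ are both safe and $v\in Y$.

First consider the locked edges $e\subseteq Y$ with $v\in A(e)$. Since $Y-\{v\}$
is safe, such an edge has a second guard $a\in Y$. Write $e=qq'$, with $q$ the
marked endpoint. The only generating set of $Q$ that contains $v$ and $q$ is
$e\cup A(e)$. So the link of $q$ in $\Lambda$ is the path $q',a,o$, which contains
no marked endpoint. Delete all these vertices $q$ from $\Lambda$ in turn.

Next consider the vertices $w\in Y$ such that $vw$ is locked. The link of $w$ in
$\Lambda$ is the simplex on the nonempty set $A(vw)\cap Y$, and it contains no
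other vertex of this kind. Neither $w$ nor its link was affected by the previous
deletions. Indeed, those occur only if $v$ is a literal or some $g_j$. In the
first case $w=\bar v$ and $A(vw)$ consists of a key. In the second case $w=b_j$
and $A(vw)$ consists of literals, while only $c_j$ can have been deleted. Delete
all these vertices $w$ in turn.

No remaining face of $\Lambda$ contains a locked edge or forms one with $v$. So
what remains is a cone with apex $o$, and $\Lambda$ is nonevasive.

Conversely, suppose that $\Theta$ is nonevasive. Then its vertices can be deleted
one at a time, down to a single vertex, so that all links and deletions that
occur are contractible. Let $v$ be the first deleted vertex that is either $o$ or
a vertex of the main ring, and let $\Theta_Y$ be the complex just before this
deletion. The plain edges of the main ring form a cycle and are facets of $Q_0$.
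Hence the link of $o$ in $\Theta_Y$ has nonzero first homology, and $v\ne o$. If
$Y-\{v\}$ were not safe, then some locked edge would be a facet of
$\Theta_{Y-\{v\}}$. This edge forms a cycle with the two edges joining its
endpoints to $o$, so $\Theta_{Y-\{v\}}$ would have nonzero first homology. Thus
$Y-\{v\}$ is safe, and $\varphi$ is satisfiable by Lemma~\ref{lem-sat}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonevasive}]
A certificate of nonevasiveness consists of an order in which to delete the
vertices, together with certificates for the links that occur. The links have
smaller dimension, so for fixed $d$ the certificate has polynomial size. Hence
the problem is in NP.

For $d=3$ it is NP-hard by Proposition~\ref{prop-theta}. For $d>3$, attach a
$d$-simplex to $\Theta$ at the vertex $o$. If $\varphi$ is satisfiable, the $d$
new vertices can be deleted first. The proof of the converse is unchanged, since
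the new vertices do not affect the two homology classes used there.
\end{proof}

For each fixed $k$, the recursion defining $k$-decomposability of $\Ind(G)$ has
polynomial depth, so this property can also be decided in polynomial space. We do
not know whether it is PSPACE-hard for $k\ge1$.

\end{document}
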